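\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{para}[thm]{--}
\numberwithin{equation}{thm}

\newcommand{\IC}{\mathbb C}
\newcommand{\IG}{\mathbb G}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\bC}{\mathbf C}
\newcommand{\bM}{\mathbf M}
\newcommand{\Corr}{\mathbf{Corr}}
\newcommand{\DM}{\mathbf{DM}_{\mathrm{gm}}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cX}{\mathcal X}
\newcommand{\fS}{\mathfrak S}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\CH}{CH}
\renewcommand{\leq}{\leqslant}
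\renewcommand{\geq}{\geqslant}

\title{Fractions of algebraic cycles and Nori motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We call a cohomology class fractional if its external product with some nonzero algebraic class is algebraic. We prove that the variational Hodge conjecture and the Hodge conjecture for abelian varieties hold with ``fractional'' in place of ``algebraic'', and that the morphisms of Nori motives are exactly the fractions of classes coming from motivic cohomology.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and overview}

Let $\bM(k)$ be Nori's category of mixed motives with rational coefficients over a field $k\subseteq\IC$. Fres\'an and Jossen \cite{FJ18} showed that each of its objects embeds into a motive of the form $H^n(X,Y)(i)$. Since $\bM(k)$ is rigid, its morphisms are therefore known as soon as one knows the \emph{motivic classes}, that is, the vectors which define a morphism $\IQ(0)\to H^n(X,Y)(i)$. These are defined by commutation relations, and the question behind this paper is how far they are from classes of algebraic cycles. We show that what separates them is essentially a denominator.

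By a \emph{cycle class} on a geometric motive $L$ in the sense of Voevodsky we mean a vector in the Betti cohomology $H^0(L)$ which comes from a morphism $\one\to L$. The cycle classes in $H^n(X,Y)(i)$ are thus the images of motivic cohomology classes. On smooth projective varieties they are the usual algebraic classes, with rational coefficients. The following statement collects Corollary \ref{Cor:Nori}, Theorem \ref{Thm:Variational} and Corollary \ref{Cor:Abelian}.

\begin{mainthm}\leavevmode
\begin{enumerate}
\item Every motive $M$ over $k$ embeds into a motive $H^n(X,Y)(i)$ with $H^m(X,Y)=0$ for $m>n$. For any such embedding, a vector $v\in M$ is motivic if and only if there is a nonzero cycle class $a$ on some geometric motive such that $a\otimes v$ is a cycle class.

\item Let $\cX\to S$ be a smooth projective family over a smooth connected quasiprojective complex variety, and let $0\in S$. There exist a smooth projective variety $B$ and a nonzero algebraic class $a$ on $B$ with the following property. If $(v_s)_{s\in S}$ is a flat family of cohomology classes on the fibres $X_s$ and $v_0$ is algebraic, then there is an algebraic cycle on $B\times\cX$ whose class restricts to $a\times v_s$ on $B\times X_s$ for every $s$.

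\item For every Hodge class $v$ on a complex abelian variety $A$, there is a nonzero algebraic class $a$ on a smooth projective variety $B$ such that $a\times v$ is algebraic on $B\times A$.
\end{enumerate}
\end{mainthm}

We refer to $a$ as a \emph{denominator}, and call \emph{fractional} those classes which admit one.

\begin{para}
The denominator in (1) cannot be dispensed with. Jannsen's counterexample \cite[\S9]{Jan90} to Beilinson's Hodge conjecture for open varieties yields motivic classes which are not cycle classes, as we recall in Example \ref{Exa:Jannsen}. By (1) they are fractional. The theorem also gives a geometric meaning to a problem singled out in \cite[1.2]{FJ18}, the fullness of the Hodge realisation of $\bM(k)$. Fullness holds if and only if every Hodge class in the top cohomology of an affine pair is fractional (Corollary \ref{Cor:Hodge}).
\end{para}

\begin{para}
Without the denominator, (2) would be Grothendieck's variational Hodge conjecture \cite{Gro66}, and (3) would be the Hodge conjecture for abelian varieties. The former is known under hypotheses such as semiregularity \cite{Blo72}. The latter has recently been obtained in dimension at most five \cite{Mar25} and for varieties of CM type \cite{OAI26}, see the report \cite{Mil26}. For arbitrary families and arbitrary abelian varieties, the strongest results we know of are those of Andr\'e \cite[0.5 and 0.6.2]{And96}, which refine theorems of Deligne. They say that the classes in question are \emph{motivated}: they can be expressed by means of algebraic cycles and the inverse of the hard Lefschetz isomorphism, which is not known to be algebraic. Fractional classes are motivated, so (2) and (3) strengthen these results to identities between algebraic cycles alone. Our proof of (3) starts from Andr\'e's theorem.

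We obtain other conjectures on cycles in the same form. An algebraic class which vanishes outside a closed subset $Y$ is, up to a denominator, the class of a cycle supported on $Y$ (Theorem \ref{Thm:Support}). The Lefschetz standard conjecture holds up to denominators for every deformation of a variety which satisfies the K\"unneth standard conjecture (Corollary \ref{Cor:Standard}).

We do not prove any of these conjectures in its original form. A denominator which is not numerically trivial can be cancelled, but we only show that ours are nonzero in cohomology. Nor do we show that every motivated class on every variety is fractional: in general we get this up to K\"unneth components of higher degree, see Theorem \ref{Thm:Motivated} and \ref{Par:Obstruction}.
\end{para}

\begin{para}
Here is where the denominators come from. In the situation of (2), Deligne's theorem of the fixed part says that the equation $f(u)=v_0$ has a solution, where $f$ is the restriction map from a compactification of $\cX$ to $X_0$. This is a system of linear equations whose matrix and right hand side are algebraic, and we would like an algebraic solution. Cramer's rule solves a linear system by polynomial formulas, at the price of multiplying the right hand side by a nonzero minor of maximal size. A single minor depends on bases and has no geometric meaning. The collection of all minors of a given size does have one, since it is obtained by applying permutations to a tensor power of $f$. This algebraic class is our denominator. Odd cohomology prevents us from using exterior powers, but a short argument with symmetric groups replaces them (Proposition \ref{Pro:Cramer}).

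To reach arbitrary motivic classes, we borrow from \cite[6.3]{FJ18} the observation that the endomorphism algebra of a finite quiver is the kernel of a map of geometric origin. Cramer's rule turns this kernel into an image.
\end{para}

\begin{para}
Fractions of morphisms in a tensor category were introduced by O'Sullivan \cite[\S3]{OSu20}, who uses them to construct the super tannakian hull of a rigid category with a faithful tensor functor to super vector spaces. Our fractional maps are morphisms in his fractional closure, and the formal results of Sections \ref{Sec:Cramer} and \ref{Sec:Operations} should be seen as an elementary and explicit version of a part of his theory. We prove them from scratch. Applications to cycles are announced in \cite{OSu20} for a separate paper, which to our knowledge has not appeared. Our algebra of operations is closely related to Sch\"appi's graded-tannakian categories of motives \cite{Sch20}. A description of Andr\'e's category by a universal property was given by Barbieri-Viale and Kahn \cite{BVK24}.
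\end{para}

\section{Cramer's rule in tensor categories}\label{Sec:Cramer}

In this section and the next, $\bC$ is an essentially small, additive, $\IQ$-linear, rigid symmetric monoidal category with unit $\one$. It is equipped with a $\IQ$-linear symmetric monoidal functor $H^\ast$ to the category of finite-dimensional graded rational vector spaces, with maps of degree zero and the Koszul sign rule. We use the same letter for a morphism and for the linear map it induces. An identity holds \emph{in cohomology} if it holds after applying $H^\ast$.

\begin{para}\label{Par:Examples}
We have two examples in mind. The first is the category $\Corr$ whose objects are finite formal sums of symbols $h(X)(r)$, where $X$ is a connected smooth projective complex variety and $r$ is an integer, with
$$\Hom(h(X)(r),h(Y)(s)) = \CH^{\dim X+s-r}(X\times Y)_\IQ$$
and $H^d(h(X)(r))=H^{d+2r}(X)(r)$. The tensor product is given by the product of varieties, and the dual of $h(X)(r)$ is $h(X)(\dim X-r)$. The second is Voevodsky's category $\DM(k)$ of geometric motives with rational coefficients \cite{Voe00}, with the cohomology of the Betti realisation.
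\end{para}

\begin{para}
Let $f$ be a matrix of rank $n$. Choose an invertible submatrix of size $n$, let $t$ be its determinant, and let $g$ be its adjugate, padded with zeroes. Then $fgf=tf$. In particular, if $f(u)=z$ is solvable, then $g(z)$ solves $f(u)=tz$. The next proposition is a version of this identity which involves no choice of bases.
\end{para}

\begin{prop}\label{Pro:Cramer}
Let $f\colon P\to Q$ be a morphism in $\bC$. There exist an object $L$ and morphisms $a\colon\one\to L$ and $g\colon Q\to L\otimes P$ such that, in cohomology, $a$ is nonzero and
\begin{equation}\label{Eqn:Cramer}
(\id_L\otimes f)\circ g\circ f = a\otimes f.
\end{equation}
One can take $L=(P^{\otimes n})^\vee\otimes Q^{\otimes n}$ for some $n\geq 0$, and for $a$ the adjoint of $x\circ f^{\otimes n}$ for some element $x$ of the group algebra $\IQ[\fS_n]$ of the symmetric group.
\end{prop}

\begin{proof}
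Let $W\subseteq H^\ast(Q)$ be the image of $f$. It is a graded subspace, and $\fS_m$ acts on $W^{\otimes m}$ with Koszul signs. The map
$$\IQ[\fS_m]\longrightarrow\End(W^{\otimes m})$$
is injective for $m=0$, and is not injective when $m!>(\dim W)^{2m}$. Let $n+1$ be the smallest $m$ for which it is not injective, and let $y=\sum y_\sigma\sigma$ be a nonzero element of its kernel. Multiplying $y$ by a permutation, we may assume that the coefficient of the identity is nonzero. Regard $\fS_n$ as the stabiliser of the last letter, and set
$$x=\sum_{\sigma\in\fS_n}y_\sigma\sigma, \qquad\qquad t=x\circ f^{\otimes n}\colon P^{\otimes n}\to Q^{\otimes n}.$$
The element $x$ is nonzero, so by minimality it does not annihilate $W^{\otimes n}$. Hence $t$ is nonzero in cohomology. On the other hand $y\circ f^{\otimes(n+1)}$ is zero in cohomology, which we can rewrite as
\begin{equation}\label{Eqn:Laplace}
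t\otimes f = -\sum_{\sigma\notin\fS_n}y_\sigma\,\sigma\circ f^{\otimes(n+1)}.
\end{equation}

Every $\sigma\in\fS_{n+1}\setminus\fS_n$ is of the form $\tau s\tau'$, where $\tau,\tau'\in\fS_n$ and $s$ exchanges the last two letters. Let $c\colon P\otimes Q\to Q\otimes P$ be the symmetry. By naturality of the symmetry,
$$s\circ f^{\otimes(n+1)} = (\id_{Q^{\otimes n}}\otimes f)\circ(f^{\otimes(n-1)}\otimes c)\circ(\id_{P^{\otimes n}}\otimes f).$$
The permutation $\tau'$ commutes with $f^{\otimes(n+1)}$, and both $\tau$ and $\tau'$ commute with morphisms which only affect the last factor. Therefore
$$\sigma\circ f^{\otimes(n+1)}=(\id\otimes f)\circ g_\sigma\circ(\id\otimes f), \quad\text{where}\quad g_\sigma=\tau\circ(f^{\otimes(n-1)}\otimes c)\circ\tau'.$$
Set $g'=-\sum_{\sigma\notin\fS_n} y_\sigma g_\sigma$, a morphism $P^{\otimes n}\otimes Q\to Q^{\otimes n}\otimes P$. Then \eqref{Eqn:Laplace} reads $t\otimes f=(\id\otimes f)\circ g'\circ(\id\otimes f)$. Moving the factor $P^{\otimes n}$ from the source to the target by duality turns $t$ into $a$, turns $g'$ into $g$, and gives \eqref{Eqn:Cramer}.
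\end{proof}

\begin{cor}\label{Cor:Kernel}
For every morphism $f\colon P\to Q$, there is a morphism $p\colon R\to P$ such that $H^\ast(R)\to H^\ast(P)\to H^\ast(Q)$ is exact.
\end{cor}

\begin{proof}
With $L$, $a$ and $g$ as in Proposition \ref{Pro:Cramer}, consider the morphism $h=a\otimes\id_P-g\circ f$ from $P$ to $L\otimes P$, and let $p\colon L^\vee\otimes P\to P$ be its adjoint. By \eqref{Eqn:Cramer}, the image of $h$ lies in $H^\ast(L)\otimes\ker f$, so the image of $p$ lies in $\ker f$. Choose $\lambda\in H^0(L^\vee)$ with $\lambda(a)=1$. For $w\in\ker f$ we have $h(w)=a\otimes w$, and hence $p(\lambda\otimes w)=w$.
\end{proof}

\section{Fractions and operations}\label{Sec:Operations}

We now define fractional classes, and characterise them by their behaviour under the natural endomorphisms of $H^\ast$.

\begin{defn}\label{Def:Fractional}
A linear map $\varphi\colon H^\ast(P)\to H^\ast(Q)$ of degree zero is \emph{algebraic} if it is induced by a morphism of $\bC$. This applies to vectors in $H^0(Q)$, seen as maps from $H^\ast(\one)=\IQ$. We say that $\varphi$ is \emph{fractional} if there exist an object $L$ and a nonzero algebraic vector $a\in H^0(L)$ such that
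$$a\otimes\varphi\colon H^\ast(P)\to H^\ast(L\otimes Q)$$
is algebraic.
\end{defn}

\begin{para}\label{Par:Formal}
The tensor product of two denominators is nonzero. It follows that fractional maps are stable under linear combinations, compositions and tensor products. By rigidity, a map is fractional if and only if the corresponding vector in $H^0(P^\vee\otimes Q)$ is. If $L$ is a direct sum, we may replace it with any summand on which $a$ has a nonzero component. In $\Corr$, a class $v\in H^{2r}(X)(r)$ is thus fractional if and only if $a\times v$ is algebraic for some nonzero algebraic class $a$ on a connected smooth projective variety.
\end{para}

\begin{para}
An \emph{operation} is a family $e=(e_P)_{P\in\bC}$ of linear endomorphisms of the spaces $H^\ast(P)$ which commutes with all algebraic maps. We do not ask that it respect degrees or tensor products. Operations form an algebra $E$. They are compatible with direct sums, and preserve the image of every algebraic map. We write $E^d$ for the space of operations which raise degrees by $d$, and $\eps(e)\in\IQ$ for the scalar $e_\one$. Since algebraic maps have degree zero, the homogeneous components of an operation are again operations. We call a vector $v\in H^0(P)$ \emph{invariant} if $ev=\eps(e)v$ for all $e\in E^0$.
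\end{para}

\begin{lem}\label{Lem:Commute}
Fractional maps commute with all operations.
\end{lem}

\begin{proof}
Suppose that $a\otimes\varphi$ is algebraic, as in Definition \ref{Def:Fractional}. The map
$$H^\ast(L^\vee\otimes P)\to H^\ast(P\oplus Q),\qquad \lambda\otimes w\mapsto\lambda(a)\,(w,\varphi(w))$$
is then algebraic. Its image is the graph of $\varphi$, which is therefore stable under $E$.
\end{proof}

\begin{prop}\label{Pro:Orbit}
For every vector $w\in H^\ast(P)$, there is a morphism $R\to P$ whose image in cohomology is $Ew$.
\end{prop}

\begin{proof}
Let $\Gamma$ be a finite quiver of objects and morphisms of $\bC$ which contains $P$, and let
$$E_\Gamma\subseteq\prod_{Q\in\Gamma}\End(H^\ast(Q))$$
be the algebra of families commuting with the arrows of $\Gamma$. Choose a basis of each $H^\ast(Q)$, say of cardinality $d_Q$. Evaluation on these bases identifies the product with the vector space $H^\ast(T)$, where $T=\bigoplus_Q Q^{\oplus d_Q}$. For an arrow $f\colon Q\to Q'$ of $\Gamma$, the map
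$$e\longmapsto f\circ e_Q-e_{Q'}\circ f\ \in\ \Hom(H^\ast(Q),H^\ast(Q'))=H^\ast(Q'^{\,\oplus d_Q})$$
is algebraic, because it is given by a matrix whose entries are rational combinations of $f$ and of identities. So $E_\Gamma$ is the kernel of an algebraic map defined on $H^\ast(T)$. By Corollary \ref{Cor:Kernel}, it is the image of a morphism $R\to T$. The map $e\mapsto e_P(w)$ from $H^\ast(T)$ to $H^\ast(P)$ is algebraic too, so $E_\Gamma w$ is the image of a morphism $R\to P$.

As $\Gamma$ grows, the subspaces $E_\Gamma w$ decrease, and hence are eventually equal to a fixed subspace $V$. Filtered inverse limits of finite-dimensional vector spaces are exact, being dual to filtered colimits. The surjections $E_\Gamma\to V$ thus give a surjection $E=\lim E_\Gamma\to V$, which means that $V=Ew$.
\end{proof}

\begin{thm}\label{Thm:Fractions}
Let $v\in H^0(P)$ be invariant. There exist an object $L$, a nonzero algebraic vector $a\in H^0(L)$, and an algebraic vector
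$$b=\sum_d b_d\ \in\ H^0(L\otimes P)=\bigoplus_d H^{-d}(L)\otimes H^d(P)$$
such that $b_0=a\otimes v$, and such that $b_d=0$ for each $d\neq0$ with $E^dv=0$. A vector $v\in H^0(P)$ is fractional if and only if it is invariant and $E^dv=0$ for all $d\neq 0$.
\end{thm}

\begin{proof}
Apply Proposition \ref{Pro:Orbit} to $(v,1)\in H^0(P\oplus\one)$. We obtain a morphism $p=(p_1,p_2)\colon R\to P\oplus\one$ with image $E(v,1)$. Taking homogeneous components shows that $p$ maps $H^d(R)$ onto $E^d(v,1)$. For $d=0$ this is the line spanned by $(v,1)$. Hence $p_2$ is nonzero, and $p_1(r)=p_2(r)v$ for all $r\in H^0(R)$. For $d\neq0$, we find $p_1(H^d(R))=E^dv$. It suffices to take $L=R^\vee$, and for $a$ and $b$ the adjoints of $p_2$ and $p_1$. The last assertion follows from the first and Lemma \ref{Lem:Commute}.
\end{proof}

\section{Deformations of algebraic cycles}

In this section and the next, varieties are defined over $\IC$, and $\bC=\Corr$. By a \emph{family} we mean a smooth projective morphism $\pi\colon\cX\to S$, where $S$ is smooth, connected and quasiprojective. For a disconnected smooth projective variety $X$, we let $h(X)$ be the sum over its components.

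\begin{thm}\label{Thm:Variational}
Let $\pi\colon\cX\to S$ be a family and let $0\in S$. There exist a connected smooth projective variety $B$ and a nonzero algebraic class $a$ on $B$ such that the following holds. For every $r$ and every global section $v$ of $R^{2r}\pi_\ast\IQ(r)$ such that $v_0$ is algebraic, there is an algebraic class on $B\times\cX$ which restricts to $a\times v_s$ on $B\times X_s$ for all $s\in S$.
\end{thm}

\begin{proof}
Let $\overline\cX$ be a smooth projective compactification of $\cX$, and let $f_s\colon h(\overline\cX)\to h(X_s)$ be the restriction. The restrictions of a class on $\overline\cX$ to the fibres form a flat section, so the kernel $K\subseteq H^\ast(\overline\cX)$ of $f_s$ does not depend on $s$.

Apply Proposition \ref{Pro:Cramer} to $f_0$, and project onto a summand $h(B)(N)$ of $L$ on which $a$ is nonzero. We obtain a nonzero algebraic class $a$ on $B$ and an algebraic correspondence $g$ from $X_0$ to $B\times\overline\cX$ such that
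$$(\id\otimes f_0)\big(g(f_0(u))\big)=a\times f_0(u)$$
for every cohomology class $u$ on $\overline\cX$.

Now let $v$ be as in the statement. By Deligne's theorem of the fixed part \cite[Th\'eor\`eme 4.1.1]{Del71}, there is a class $u\in H^{2r}(\overline\cX)(r)$ with $f_s(u)=v_s$ for all $s$. The class $b=g(v_0)$ on $B\times\overline\cX$ is algebraic, because $v_0$ is. The identity above shows that $b-a\times u$ belongs to $H^\ast(B)\otimes K$. Hence $b$ restricts to $a\times f_s(u)=a\times v_s$ on $B\times X_s$ for every $s$.
\end{proof}

\begin{para}\label{Par:Cancel}
The denominator is explicit. If the fibres are connected, then $B=\overline\cX^{\,n}\times X_0^n$, and $a$ is a linear combination of the graphs of the $n!$ maps $X_0^n\to\overline\cX^{\,n}$ obtained from the inclusion by permuting the factors. If there is an algebraic class $a'$ on $B$ with intersection number $a\cdot a'=1$, then
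\begin{equation}\label{Eqn:Cancel}
v_s=(\mathrm{pr}_{X_s})_\ast\big((a\times v_s)\cup\mathrm{pr}_B^\ast a'\big)
\end{equation}
is algebraic. So the variational Hodge conjecture for classes which are algebraic on $X_0$ holds in all degrees as soon as this one cycle is numerically nontrivial.
\end{para}

\begin{cor}\label{Cor:Deform}
A flat section of $R^{2r}\pi_\ast\IQ(r)$ which is fractional on one fibre of a family is fractional on every fibre.
\end{cor}

\begin{proof}
Let $a_0$ be a denominator of $v_0$, on a variety $B_0$. Apply Theorem \ref{Thm:Variational} to the family $B_0\times\cX\to S$ and the section $a_0\times v$.
\end{proof}

The same argument applies to Voisin's conjecture on supports \cite{Voi13}, which is the following statement with $B$ a point.

\begin{thm}\label{Thm:Support}
Let $Y$ be a closed subset of a connected smooth projective variety $X$. There exists a nonzero algebraic class $a$ on a smooth projective variety $B$ such that, for every algebraic class $z$ on $X$ which vanishes in $H^\ast(X\setminus Y)$, the class $a\times z$ is the class of a cycle supported on $B\times Y$.
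\end{thm}

\begin{proof}
Let $\widetilde Y_j$ be projective resolutions of the irreducible components of $Y$, and let $c_j$ be their codimensions. By \cite[Corollaire 8.2.8]{Del74}, the kernel of $H^\ast(X)\to H^\ast(X\setminus Y)$ is the image of the Gysin map $f\colon\bigoplus_jh(\widetilde Y_j)(-c_j)\to h(X)$. Apply Proposition \ref{Pro:Cramer} to $f$, and project onto a summand of $L$ as before. Then $g(z)$ is a collection of algebraic classes on the varieties $B\times\widetilde Y_j$, whose direct images add up to $a\times z$.
\end{proof}

\section{Motivated classes}

We now compare fractional classes with Andr\'e's motivated classes, and deduce the third part of the main theorem.

\begin{para}\label{Par:Andre}
Let $Z$ be a connected smooth projective variety of dimension $d$, with an ample class $\eta$. The Lefschetz involution $\ast$ of $H^\ast(Z)$ is given, for $j\leq d$, by the isomorphism $\eta^{d-j}\colon H^j(Z)\to H^{2d-j}(Z)$ and by its inverse. The \emph{motivated classes} on $X$ are the linear combinations of classes $(\mathrm{pr}_X)_\ast(\alpha\cup\ast\beta)$, where $\alpha$ and $\beta$ are algebraic classes on some product $Z=X\times X'$ with a product polarisation. We use the following results of \cite{And96}.
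\begin{enumerate}
\item[(A1)] Motivated classes are stable under cup products, and under inverse and direct images along projections. Algebraic classes, K\"unneth projectors and the involution $\ast$ are motivated. The intersection pairing between motivated classes of complementary degrees is perfect (\S\S2--3).
\item[(A2)] Every Hodge class on a product of abelian varieties and projective K3 surfaces is motivated (Th\'eor\`emes 0.6.2 and 0.6.3).
\end{enumerate}
\end{para}

\begin{lem}\label{Lem:Lefschetz}
In $\Corr$, motivated classes are invariant, and $E^{-c}=0$ for $c>0$.
\end{lem}

\begin{proof}
Keep the notation of \ref{Par:Andre}, and let $\beta\in H^{2s}(Z)(s)$ be algebraic. Either the isomorphism
$$\ast\colon H^0(h(Z)(s))\to H^0(h(Z)(d-s))$$
or its inverse is induced by a morphism of $\Corr$, namely by a power of $\eta$. In both cases it commutes with $E^0$, so $\ast\beta$ is invariant. A motivated class is a sum of images of such vectors under algebraic maps, and so is invariant.

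Let $e\in E^{-c}$. The cohomology of $Z$, in any twist, is spanned by classes $\eta^mw$ with $w\in H^j(Z)$, $j\leq d$ and $\eta^{d-j+1}w=0$. Since $e$ commutes with $\eta$, the class $ew\in H^{j-c}(Z)$ is also killed by $\eta^{d-j+1}$. As $d-j+1\leq d-(j-c)$, the hard Lefschetz theorem gives $ew=0$. Hence $e(\eta^mw)=0$.
\end{proof}

\begin{thm}\label{Thm:Motivated}
Let $X$ be a connected smooth projective variety. A class $v\in H^{2r}(X)(r)$ is motivated if and only if there exist a smooth projective variety $B$, a nonzero algebraic class $a$ on $B$, and an algebraic class $b$ on $B\times X$ such that
$$b-a\times v\ \in\ \bigoplus_{j>2r}H^\ast(B)\otimes H^j(X).$$
If the K\"unneth projector onto $H^{2r}(X)$ is fractional, then $v$ is motivated if and only if it is fractional.
\end{thm}

\begin{proof}
If $v$ is motivated, then $a$ and $b$ are provided by Lemma \ref{Lem:Lefschetz} and Theorem \ref{Thm:Fractions}, after projecting onto a summand of $L$. Conversely, given $a$ and $b$, the class $a\times v$ is a K\"unneth component of $b$. By (A1) it is motivated, and there is a motivated class $a'$ on $B$ with $a\cdot a'=1$. Formula \eqref{Eqn:Cancel} then shows that $v$ is motivated.

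If the projector onto $H^0(h(X)(r))$ is fractional, it commutes with all operations by Lemma \ref{Lem:Commute}. Then $E^dv=0$ for all $d\neq0$, and a motivated class $v$ is fractional by Theorem \ref{Thm:Fractions}.
\end{proof}

\begin{cor}\label{Cor:Abelian}
Every Hodge class on an abelian variety is fractional. The same holds on any product of abelian varieties and projective K3 surfaces.
\end{cor}

\begin{proof}
The K\"unneth projectors are algebraic for abelian varieties and for surfaces \cite[\S2 and its appendix]{Kle68}, hence for their products. Combine (A2) with Theorem \ref{Thm:Motivated}.
\end{proof}

\begin{cor}\label{Cor:Standard}
Let $\cX\to S$ be a family with connected fibres, one of which has algebraic, or merely fractional, K\"unneth projectors. Then every motivated class on every power of every fibre is fractional. In particular, the K\"unneth projectors and the inverses of the hard Lefschetz isomorphisms of every fibre are fractional.
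\end{cor}

\begin{proof}
The K\"unneth projectors are flat sections for the family $\cX\times_S\cX$. By Corollary \ref{Cor:Deform} they are fractional for every fibre $X_s$, and by \ref{Par:Formal} for every power of $X_s$. Theorem \ref{Thm:Motivated} applies to these powers. The last assertion follows from (A1).
\end{proof}

\section{The morphisms of Nori's category}

In this section we prove the first part of the main theorem. Varieties are quasiprojective over a fixed field $k\subseteq\IC$, and $\bC=\DM(k)$. Algebraic vectors are then the cycle classes of the introduction. The role of the hard Lefschetz theorem is taken over by the basic lemma.

\begin{para}\label{Par:Nori}
We use the presentation of $\bM(k)$ given in \cite[\S5]{FJ18}. Nori's quiver has vertices $[X,Y,n,i]$, and arrows attached to morphisms of pairs, to triples, and to products with $(\IG_m,1)$. It has a representation $\rho$ sending a vertex to $H^n(X,Y)(i)$, and $\bM(k)$ is the category of finite-dimensional continuous $\End(\rho)$-modules. The unit $\IQ(0)$ is the cohomology of a point. Let $h(X,Y)\in\DM(k)$ be the dual of the motive of the pair $(X,Y)$, so that its Betti realisation computes $H^\ast(X,Y)$. We need two standard facts, for which see \cite[\S7]{CG17} and \cite[\S10.1]{HMS17}.
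\begin{enumerate}
\item[(N1)] We have $\rho([X,Y,n,i])=H^0(h(X,Y)(i)[n])$, and the maps which $\rho$ attaches to arrows are induced by morphisms in $\DM(k)$. These come respectively from functoriality, from the triangle of a triple, and from the isomorphism $h(\IG_m,1)\cong\one(-1)[-1]$.
\item[(N2)] The functor $H^\ast$ lifts to a symmetric monoidal functor from $\DM(k)$ to graded objects of $\bM(k)$, which sends $h(X,Y)(i)$ to the motives $H^m(X,Y)(i)$.
\end{enumerate}
\end{para}

\begin{lem}\label{Lem:Skeleton}
Let $Y$ be a closed subvariety of an affine variety $X$, and let $n$ be an integer. There is a closed subvariety $Z$ with $Y\subseteq Z\subseteq X$ such that $H^m(X,Z)=0$ for $m<n$ and $H^m(Z,Y)=0$ for $m\geq n$.
\end{lem}

\begin{proof}
We use induction on the dimension $d$ of the closure $X'$ of $X\setminus Y$. If $X'$ is empty or $d<n$, take $Z=X$. Indeed, $H^m(X,Y)=H^m(X',X'\cap Y)$ vanishes for $m>d$ by Artin's theorem.

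Otherwise, note that $X'\cap Y$ has dimension less than $d$. The basic lemma of Beilinson and Nori \cite[\S2.5]{HMS17} provides a closed subvariety $Y'\subseteq X'$ of dimension less than $d$, containing $X'\cap Y$, such that $H^m(X',Y')=0$ for $m\neq d$. Set $Y_1=Y\cup Y'$. By excision, $H^m(X,Y_1)=0$ for $m<n$. The induction hypothesis for the pair $(Y_1,Y)$ gives a subvariety $Z$, and the long exact sequence of the triple $Z\subseteq Y_1\subseteq X$ shows that it has the required properties.
\end{proof}

\begin{thm}\label{Thm:Nori}
A class $v\in H^n(X,Y)(i)$ is motivic if and only if there exist a geometric motive $L$, a nonzero cycle class $a\in H^0(L)$, and a cycle class $b$ on $L\otimes h(X,Y)(i)[n]$ such that
$$b-a\otimes v\ \in\ \bigoplus_{d>0}H^{-d}(L)\otimes H^{n+d}(X,Y)(i).$$
In particular, if $H^m(X,Y)=0$ for $m>n$, then $v$ is motivic if and only if it is fractional.
\end{thm}

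\begin{proof}
Suppose that $a$ and $b$ are given. By (N2), the motivic Galois group fixes $a$ and $b$, and acts diagonally on each K\"unneth component. So it fixes $a\otimes v$. Since $a\neq0$, it fixes $v$, which is therefore motivic.

Conversely, let $v$ be motivic. By (N1), every operation $e\in E^0$ defines an element of $\End(\rho)$, which acts on $\IQ(0)$ by $\eps(e)$. Hence $v$ is an invariant vector of $H^0(h(X,Y)(i)[n])$. In view of Theorem \ref{Thm:Fractions}, it remains to show that $ev=0$ for $e\in E^d$ and $d<0$. By Jouanolou's trick \cite[Lemme 1.5]{Jou73}, there is a morphism from an affine pair to $(X,Y)$ which induces an isomorphism in cohomology. Since $e$ commutes with it, we may suppose for this purpose that $X$ is affine. Choose $Z$ as in Lemma \ref{Lem:Skeleton}. As $H^n(Z,Y)=0$, the class $v$ is the image of a class $w\in H^n(X,Z)(i)$. Then $ev$ is the image of $ew$, which lies in $H^{n+d}(X,Z)(i)=0$.
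\end{proof}

\begin{cor}\label{Cor:Nori}
Every motive $M$ embeds into a motive $H^n(X,Y)(i)$ with $X$ affine and $H^m(X,Y)=0$ for $m>n$. For any embedding into a motive $H^n(X,Y)(i)$ with this vanishing property, $\Hom_{\bM(k)}(\IQ(0),M)$ is the space of fractional classes contained in $M$.
\end{cor}

\begin{proof}
By the main theorem of \cite{FJ18}, the motive $M$ embeds into some $H^n(X,Y)(i)$, and by Jouanolou's trick we may take $X$ affine. Apply Lemma \ref{Lem:Skeleton} with $n+1$ in place of $n$. Then $H^n(X,Y)\to H^n(Z,Y)$ is injective, and $H^m(Z,Y)=0$ for $m>n$. This proves the first assertion. The second follows from Theorem \ref{Thm:Nori}, since a vector of a submotive is motivic if and only if it is motivic in the ambient motive.
\end{proof}

\begin{cor}\label{Cor:Hodge}
The Hodge realisation of $\bM(k)$ is full if and only if, for every affine pair $(X,Y)$ with $H^m(X,Y)=0$ for $m>n$, every Hodge class in $H^n(X,Y)(i)$ is fractional.
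\end{cor}

\begin{proof}
By rigidity, fullness means that every Hodge class in every motive is motivic. This property passes to submotives, so Corollary \ref{Cor:Nori} applies.
\end{proof}

\begin{ex}\label{Exa:Jannsen}
Let $S$ be a projective K3 surface over $k=\IC$. By the theorems of Mumford \cite{Mum68} and Roitman \cite{Roi80}, there are points $p,q\in S$ whose difference is nonzero in $\CH_0(S)_\IQ$. Set $U=S\setminus\{p,q\}$. Then $H^m(U)=0$ for $m>3$, and the Gysin sequence identifies the motive $H^3(U)(2)$ with the kernel of the sum map $\IQ(0)^2\to\IQ(0)$. The class $v$ with residues $1$ and $-1$ is thus motivic, and by Theorem \ref{Thm:Nori} it is fractional. If it came from motivic cohomology, the localisation sequence would give $p-q=0$ in $\CH_0(S)_\IQ$. So $v$ is not a cycle class.
\end{ex}

\begin{para}\label{Par:Obstruction}
We do not know whether the components of higher degree in Theorems \ref{Thm:Motivated} and \ref{Thm:Nori} can always be removed. In either of the two categories of \ref{Par:Examples}, all invariant vectors are fractional if and only if $E^d=0$ for all $d\neq0$. One implication is Theorem \ref{Thm:Fractions}. For the other, note that K\"unneth projectors are motivated, respectively motivic, and apply Lemma \ref{Lem:Commute}; in $\DM(k)$ this uses the comparison of \cite{CG17} to know that motivic vectors are invariant on every geometric motive. For $\DM(k)$, the vanishing of these operations is the dual form of Ayoub's conjecture \cite{Ayo14} that the motivic Hopf algebra is concentrated in degree zero. None of the results above depends on this remark.
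\end{para}

\begin{para}
Our denominators involve duals, so they say nothing about the question, raised in \cite[6.14]{FJ18}, whether effective motives form a full subcategory of $\bM(k)$. Another point left open there can be settled by replacing the endomorphism algebra of a finite quiver with its linear dual: \emph{every effective motive $M$ embeds, as an effective motive, into some $H^m(X',Y')$.}

Indeed, by \cite[6.2 and 6.14]{FJ18}, the motive $M$ is a module over the commutant $A\subseteq\End(H)$ of finitely many maps $f^\ast$, where $H=H^n(X,Y)$ and each $f$ is an endomorphism of $(X,Y)$ in the homotopy category of pairs. So $M$ embeds into a power of the module $A^\vee=\Hom_\IQ(A,\IQ)$. The trace pairing identifies $A^\vee$, as a left $A$-module, with the quotient of $\End(H)$ by the sum of the images of the maps $\varphi\mapsto\varphi f^\ast-f^\ast\varphi$. By \cite[6.10]{FJ18}, there is an algebraic cogroup $(X_+,Y_+)$ with $H^{n+1}(X_+,Y_+)\cong\End(H)$, on which these maps are induced by endomorphisms $f_+$. Compose each $f_+$ with the inclusion of the corresponding summand of $\bigvee_f(X_+,Y_+)$, and add the results using the cogroup structure. This gives a morphism $g$ such that $A^\vee$ is the cokernel of $g^\ast$ in degree $n+1$. The connecting morphism embeds this cokernel into $H^{n+2}$ of the mapping cone of $g$, which is the pair constructed in the proof of \cite[6.8]{FJ18}. A wedge of copies of that pair is the required $(X',Y')$.
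\end{para}

\begin{thebibliography}{HMS17}

\bibitem[And96]{And96}
Y. Andr\'e, \emph{Pour une th\'eorie inconditionnelle des motifs}, Publ. Math. IH\'ES \textbf{83} (1996), 5--49.

\bibitem[Ayo14]{Ayo14}
J. Ayoub, \emph{L'alg\`ebre de Hopf et le groupe de Galois motiviques d'un corps de caract\'eristique nulle, I}, J. Reine Angew. Math. \textbf{693} (2014), 1--149.

\bibitem[BVK24]{BVK24}
L. Barbieri-Viale and B. Kahn, \emph{Universal Weil cohomology}, arXiv:2401.14127.

\bibitem[Blo72]{Blo72}
S. Bloch, \emph{Semi-regularity and de Rham cohomology}, Invent. Math. \textbf{17} (1972), 51--66.

\bibitem[CG17]{CG17}
U. Choudhury and M. Gallauer Alves de Souza, \emph{An isomorphism of motivic Galois groups}, Adv. Math. \textbf{313} (2017), 470--536.

\bibitem[Del71]{Del71}
P. Deligne, \emph{Th\'eorie de Hodge, II}, Publ. Math. IH\'ES \textbf{40} (1971), 5--57.

\bibitem[Del74]{Del74}
P. Deligne, \emph{Th\'eorie de Hodge, III}, Publ. Math. IH\'ES \textbf{44} (1974), 5--77.

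\bibitem[FJ18]{FJ18}
J. Fres\'an and P. Jossen, \emph{Algebraic cogroups and Nori motives}, arXiv preprint, May 2018.

\bibitem[Gro66]{Gro66}
A. Grothendieck, \emph{On the de Rham cohomology of algebraic varieties}, Publ. Math. IH\'ES \textbf{29} (1966), 95--103.

\bibitem[HMS17]{HMS17}
A. Huber and S. M\"uller-Stach, \emph{Periods and Nori motives}, Ergeb. Math. Grenzgeb. (3), vol. 65, Springer, 2017.

\bibitem[Jan90]{Jan90}
U. Jannsen, \emph{Mixed motives and algebraic $K$-theory}, Lecture Notes in Math., vol. 1400, Springer, 1990.

\bibitem[Jou73]{Jou73}
J.-P. Jouanolou, \emph{Une suite exacte de Mayer--Vietoris en $K$-th\'eorie alg\'ebrique}, Algebraic $K$-theory I, Lecture Notes in Math., vol. 341, Springer, 1973, 293--316.

\bibitem[Kle68]{Kle68}
S. Kleiman, \emph{Algebraic cycles and the Weil conjectures}, Dix expos\'es sur la cohomologie des sch\'emas, North-Holland, 1968, 359--386.

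\bibitem[Mar25]{Mar25}
E. Markman, \emph{Cycles on abelian $2n$-folds of Weil type from secant sheaves on abelian $n$-folds}, arXiv:2502.03415.

\bibitem[Mil26]{Mil26}
J. S. Milne, \emph{On the Hodge, Tate, and standard conjectures for abelian varieties}, arXiv:2612.32557.

\bibitem[Mum68]{Mum68}
D. Mumford, \emph{Rational equivalence of $0$-cycles on surfaces}, J. Math. Kyoto Univ. \textbf{9} (1968), 195--204.

\bibitem[OAI26]{OAI26}
OpenAI, \emph{The rational Hodge conjecture for CM abelian varieties}, preprint, 2026, \url{https://github.com/openai/math}.

\bibitem[OSu20]{OSu20}
P. O'Sullivan, \emph{Super Tannakian hulls}, arXiv:2012.15703.

\bibitem[Roi80]{Roi80}
A. A. Roitman, \emph{The torsion of the group of $0$-cycles modulo rational equivalence}, Ann. of Math. (2) \textbf{111} (1980), 553--569.

\bibitem[Sch20]{Sch20}
D. Sch\"appi, \emph{Graded-Tannakian categories of motives}, arXiv:2001.08567.

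\bibitem[Voe00]{Voe00}
V. Voevodsky, \emph{Triangulated categories of motives over a field}, Cycles, transfers, and motivic homology theories, Ann. of Math. Stud., vol. 143, Princeton Univ. Press, 2000, 188--238.

\bibitem[Voi13]{Voi13}
C. Voisin, \emph{The generalized Hodge and Bloch conjectures are equivalent for general complete intersections}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{46} (2013), 449--475.

\end{thebibliography}

\end{document}
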